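\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,times}
\def\dd#1{{\,\rm d}#1}
\def\E{\mathbb{E}}
\def\V{\mathbb{V}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A short real-variable derivation of the variance of\\
random symmetric digital search trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hwang, Fuchs and Zacharovas determined the variance of the total
path-length of a random symmetric digital search tree on $n$ keys up
to a bounded error. The main term is $n$ times a periodic function of
$\log_2n$ with explicit Fourier coefficients. We give a short,
self-contained proof of their theorem. A comparison of Taylor
coefficients shows that the Poissonized variance is an explicit
mixture of the functions $z^2e^{-uz}$. This yields an exact formula
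for the variance, from which the theorem follows by two elementary
estimates. No Laplace or Mellin inversion, contour integral or
de-Poissonization theorem is used.
\end{abstract}

\section{Introduction}

The total path-length of a random symmetric digital search tree (DST)
has mean of order $n\log n$ but variance of order only $n$. The
variance is thus a small difference of two quantities of order
$n^2\log^2n$, each containing oscillating terms, and this makes it
hard to compute. The simplest known description of its main term is
the principal result of Hwang, Fuchs and Zacharovas
\cite[Theorem~2.1]{HFZ}. We reprove that result here, with the same
error term and the same Fourier coefficients.

\paragraph{Poisson generating functions and mixtures of exponentials.}
The Poisson generating function of a sequence $(a_n)$ is
$\tilde a(z):=e^{-z}\sum_{n\ge0}a_nz^n/n!$. Recovering $a_n$ from
$\tilde a$ usually takes a de-Poissonization theorem. For an
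exponential it takes nothing:
\begin{equation}\label{kernel}
    n![z^n]\,e^z\cdot z^2e^{-uz}
    =K_n(u):=n(n-1)(1-u)^{n-2}\qquad(n\ge2).
\end{equation}
Our plan is to write every function that occurs as a mixture of
exponentials, with $u$ real and bounded.

\paragraph{Poissonized variance with correction.}
Let $\tilde f_1$ and $\tilde f_2$ be the Poisson generating functions
of the first two moments of the path-length. Following \cite{HFZ},
where the last term is traced to work of Jacquet and R\'egnier, put
\begin{equation}\label{V}
    \tilde V(z):=\tilde f_2(z)-\tilde f_1(z)^2-z\tilde f_1'(z)^2.
\end{equation}
Our main observation is the identity
\begin{equation}\label{key}
    \tilde V(z)=z^2\int\tilde f_1''(yz)\dd\nu(y),
\end{equation}
where $\nu$ is an explicit signed measure on $(0,2]$. Since
$\tilde f_1''$ is a positive sum of exponentials, \eqref{key} gives
both the asymptotics of $\tilde V$ and the return to fixed $n$.

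\paragraph{A comparison with earlier approaches.}
\begin{itemize}
\item Kirschenhofer, Prodinger and Szpankowski \cite{KPS} expanded
the second moment and subtracted the squared mean. Hubalek \cite{Hu}
used Mellin convolutions and also covered bucket DSTs. Both obtained
an error $O(\log^2n)$ and very long expressions for the leading
constant.

\item The proof in \cite{HFZ} applies a Laplace transform and then a
Mellin transform to the equation for $\tilde V$, and inverts them by
residues and a Hankel contour. It needs the asymptotics of the mean
and of an infinite product in complex sectors. It returns to fixed
$n$ by analytic de-Poissonization \cite{JS}, justified through a
calculus of admissible functions. None of these steps occurs below.

\item Drmota, Fuchs, Hwang and Neininger \cite{DFHN} found exact
series for the variance of the profile, with a kernel close to ours.
They use Laplace transforms and analytic de-Poissonization.

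\item Among real-variable methods, Schachinger's \cite{Sch} covers
general cost functions but gives less explicit results. Zacharovas
\cite{Z} recently bounded de-Poissonization errors by finite
differences, which addresses only the last step of the above scheme.
Mohamed and Robert \cite{MR} obtained the periodic fluctuations of
mean costs in tries without complex analysis.
\end{itemize}

Several of our ingredients are known. The function $\tilde V$,
Lemma~\ref{lm-eq} and the exponential series for $\tilde f_1$ appear
in \cite{HFZ}. Solving DST equations coefficient by coefficient with
the help of Euler's identities is classical \cite{Kn,FS,KPS}. The
probabilistic reading \eqref{mom} of one of these identities is also
known; see \cite{BBY}. All of this is proved again below. We have not
seen \eqref{key} or the exact formula \eqref{exact} elsewhere.

\paragraph{Organization of this paper.}
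Section~\ref{sec-dst} states the results, solves the equations for
the mean and the variance, and derives the asymptotics.
Section~\ref{sec-end} contains a check on small cases and a comment on
the scope of the argument.

\section{Digital search trees}\label{sec-dst}

\subsection{DSTs}

Take $n$ independent infinite strings of fair bits. The first string
occupies the root. Each later string follows the path spelled by its
bits and occupies the first vacant node. Let $X_n$ be the sum of the
depths of the $n$ occupied nodes. Splitting at the root gives $X_0=0$
and
\begin{equation}\label{rec}
    X_{n+1}\stackrel{d}{=}X_{B_n}+X^*_{n-B_n}+n\qquad(n\ge0),
\end{equation}
where $B_n$ is $\text{Binomial}(n;1/2)$, the sequence $(X_k^*)$ is a
copy of $(X_k)$, and these three objects are independent.

\subsection{Known and new results for the total path-length}

Write $\chi_k:=2k\pi i/\log2$ and
\[
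    Q_n:=\prod_{1\le j\le n}(1-2^{-j}),\qquad
    Q(z):=\prod_{j\ge1}(1-2^{-j}z),\qquad Q_\infty:=Q(1).
\]
For $j,h,\ell\ge0$ put
\[
    w_{jh\ell}:=Q_\infty
    \frac{(-1)^j2^{-\binom{j+1}2}}{Q_jQ_hQ_\ell2^{h+\ell}},
    \qquad x_{jh\ell}:=2^{-j-h}+2^{-j-\ell}.
\]

\paragraph{The known asymptotic approximation.}
For $\Re(\omega)=2$ and $x>0$, define
\[
    \varphi(\omega;x):=\int_0^\infty
    \frac{s^{\omega-1}\dd s}{(s+1)(s+x)^2},\qquad
    G_2(\omega):=\sum_{j,h,\ell\ge0}w_{jh\ell}\,2^{j(\omega-2)}
    \varphi(\omega;x_{jh\ell}).
\]

\begin{thm}[Hwang, Fuchs and Zacharovas]\label{thm-main}
As $n\to\infty$,
\[
    \V(X_n)=n\bigl(C_{\mathit{kps}}
    +\varpi_{\mathit{kps}}(\log_2n)\bigr)+O(1),
\]
where
\[
    C_{\mathit{kps}}=\frac{G_2(2)}{\log2}
    =\frac{Q_\infty}{\log2}\sum_{j,h,\ell\ge0}
    \frac{(-1)^j2^{-\binom{j+1}2}}{Q_jQ_hQ_\ell2^{h+\ell}}\,
    \varphi(2;2^{-j-h}+2^{-j-\ell})
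\]
and
\[
    \varpi_{\mathit{kps}}(t)=\frac1{\log2}
    \sum_{k\in\mathbb{Z}\setminus\{0\}}
    \frac{G_2(2+\chi_k)}{\Gamma(2+\chi_k)}\,e^{2k\pi it}.
\]
This Fourier series converges absolutely.
\end{thm}

\paragraph{A new exact formula.}
Define the signed measure $\nu$ on $(0,2]$ by
\begin{equation}\label{nu}
    \int F\dd\nu:=\sum_{j,h,\ell\ge0}w_{jh\ell}
    \int_0^1\theta\,F(1-\theta+\theta x_{jh\ell})\dd\theta,
\end{equation}
and define $\nu^*$ in the same way with $|w_{jh\ell}|$ in place of
$w_{jh\ell}$. We have $\int_0^1(1-\theta+\theta x)^{-2}\dd\theta=1/x$
and $x_{jh\ell}\ge2^{-j-(h+\ell)/2}$, so
\begin{equation}\label{finite}
    \int y^{-2}\dd\nu^*(y)\le Q_\infty^{-2}\sum_{j,h,\ell\ge0}
    2^{j-\binom{j+1}2-(h+\ell)/2}<\infty.
\end{equation}
As $y\le2$, the integrals of $y^{-1}$ and of $1$ are finite too.

Let $A$ and $A'$ be independent random variables, both with the law
\[
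    \mathbb{P}(A=2^{-m})=p_m:=\frac{Q_\infty}{2^mQ_m}\qquad(m\ge0);
\]
the $p_m$ sum to $1$ by \eqref{mom} below. Put
$U_\theta:=A+A'-(1-\theta)AA'$ and, for $F$ continuous on $[0,2]$,
\begin{equation}\label{Lambda}
    \Lambda[F]:=\int\E F(Ay)\dd\nu(y)
    -\int_0^1\theta\,\E F(U_\theta)\dd\theta.
\end{equation}

\begin{prop}\label{prop-exact}
The identity \eqref{key} holds and, with $K_n$ as in \eqref{kernel},
\begin{equation}\label{exact}
    \V(X_n)=\Lambda[K_n]\qquad(n\ge2).
\end{equation}
\end{prop}

\subsection{Generating functions}

Since $0\le X_n\le n^2$, the Poisson generating functions
$\tilde f_1$ of $\E(X_n)$ and $\tilde f_2$ of $\E(X_n^2)$ are entire.
Both vanish at $0$, and so does $\tilde V$.

\begin{lmm}\label{lm-eq}
We have
\begin{align}
    \tilde f_1(z)+\tilde f_1'(z)&=2\tilde f_1(z/2)+z,\label{eq-f}\\
    \tilde V(z)+\tilde V'(z)&=2\tilde V(z/2)+z\tilde f_1''(z)^2.
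    \label{eq-V}
\end{align}
\end{lmm}
\begin{proof}
The sequences $a_{n+1}$, $na_n$ and $\E(a_{B_n}b_{n-B_n})$ have
Poisson generating functions $\tilde a+\tilde a'$,
$z(\tilde a+\tilde a')$ and $\tilde a(z/2)\tilde b(z/2)$,
respectively. Taking first and second moments in \eqref{rec}
therefore gives \eqref{eq-f} and
\[
    \tilde f_2(z)+\tilde f_2'(z)=2\tilde f_2(z/2)+2\tilde f_1(z/2)^2
    +4z\tilde f_1(z/2)+2z\tilde f_1'(z/2)+z^2+z.
\]
Differentiating \eqref{V} shows that
\[
    \tilde V+\tilde V'-z(\tilde f_1'')^2
    =(\tilde f_2+\tilde f_2')-(\tilde f_1+\tilde f_1')^2
    -z(\tilde f_1'+\tilde f_1'')^2.
\]
By \eqref{eq-f}, the last two brackets are $2\tilde f_1(z/2)+z$ and
$\tilde f_1'(z/2)+1$. After substitution the right side becomes
$2\tilde f_2(z/2)-2\tilde f_1(z/2)^2-z\tilde f_1'(z/2)^2
=2\tilde V(z/2)$.
\end{proof}

Both equations are solved by the next lemma.

\begin{lmm}\label{lm-solve}
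If a power series $f$ satisfies $f(0)=0$ and
\[
    f(z)+f'(z)=2f(z/2)+z\sum_{r\ge0}c_r\frac{(-z)^r}{r!},
\]
then
\[
    f(z)=\sum_{n\ge0}\frac{(-z)^{n+2}}{(n+2)!}\,
    Q_n\sum_{0\le r\le n}\frac{(r+1)c_r}{Q_r}.
\]
\end{lmm}
\begin{proof}
Write $f(z)=\sum_nb_n(-z)^n/n!$. Comparing coefficients gives
$b_0=b_1=0$ and $b_{n+2}=(1-2^{-n})b_{n+1}+(n+1)c_n$ for $n\ge0$.
Thus $b_2=c_0$, and for $n\ge1$ the recurrence telescopes after
division by $Q_n$.
\end{proof}

We also use Euler's two identities
\[
    \frac1{Q(z)}=\sum_{m\ge0}\frac{z^m}{2^mQ_m}\quad(|z|<2),\qquad
    Q(z)=\sum_{j\ge0}\frac{(-1)^j2^{-\binom{j+1}2}}{Q_j}\,z^j,
\]
which follow by comparing coefficients in $Q(2z)=(1-z)Q(z)$. Since
$Q(2^{-n})=Q_\infty/Q_n$, at $z=2^{-n}$ they say that
\begin{equation}\label{mom}
    Q_n=\sum_{m\ge0}p_m2^{-mn}=\E(A^n),\qquad
    \frac1{Q_n}=\sum_{j\ge0}
    \frac{(-1)^j2^{-\binom{j+1}2}}{Q_\infty Q_j}\,2^{-jn}
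    \qquad(n\ge0).
\end{equation}

\subsection{Expected path-length}

Apply Lemma~\ref{lm-solve} to \eqref{eq-f}, where $c_0=1$ and all
other $c_r$ vanish. This gives $\tilde f_1(0)=\tilde f_1'(0)=0$ and
\begin{equation}\label{f2}
    \tilde f_1''(z)=\sum_{n\ge0}Q_n\frac{(-z)^n}{n!}=\E(e^{-Az}).
\end{equation}
Integrating twice, we get
$\tilde f_1(z)=\E\bigl(A^{-2}(e^{-Az}-1+Az)\bigr)$, and hence
\begin{equation}\label{mean}
    \mu_n:=\E(X_n)=\E\bigl(A^{-2}d_n(A)\bigr),\qquad
    d_n(a):=(1-a)^n-1+an.
\end{equation}
Note that $0\le a^{-2}d_n(a)\le n^2$ for $0<a\le1$.

The only asymptotic information we need about the mean concerns
\eqref{f2} on the positive axis. For $r=1,2$ let
\[
    \Phi_r(t):=\sum_{m\in\mathbb{Z}}2^{r(t-m)}\exp(-2^{t-m}).
\]
These series converge locally uniformly, so each $\Phi_r$ is
continuous, $1$-periodic and bounded.

\begin{lmm}\label{lm-f2}
Uniformly for all $\xi>0$,
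\[
    \tilde f_1''(\xi)=O(\xi^{-1})\qquad\text{and}\qquad
    \tilde f_1''(\xi)=\xi^{-1}\Phi_1(\log_2\xi)+O(\xi^{-2}).
\]
\end{lmm}
\begin{proof}
For $m\ge0$, the product $Q_\infty/Q_m=\prod_{j>m}(1-2^{-j})$ lies in
$[1-2^{-m},1]$. Setting $p_m:=0$ for $m<0$, we thus have
$0\le2^{-m}-p_m\le4^{-m}$ for every $m\in\mathbb{Z}$. Multiply by
$\exp(-2^{-m}\xi)$ and sum over $m$ to obtain
\[
    0\le\xi^{-1}\Phi_1(\log_2\xi)-\tilde f_1''(\xi)
    \le\xi^{-2}\Phi_2(\log_2\xi).
\]
As $\tilde f_1''(\xi)>0$, both claims follow.
\end{proof}

\subsection{Variance of the path-length: the exact formula}

We prove Proposition~\ref{prop-exact}. All measures involved are
finite and have bounded support. This and the bound following
\eqref{mean} justify the interchanges of sums and integrals.

\paragraph{The Poissonized variance.}
By \eqref{f2}, $\tilde f_1''(z)^2=\E(e^{-(A+A')z})$. So
Lemma~\ref{lm-solve} applies to \eqref{eq-V} with
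$c_r=\E\bigl((A+A')^r\bigr)$. By the second formula in \eqref{mom},
\[
    \frac{c_r}{Q_r}=\sum_{j,h,\ell\ge0}
    \frac{(-1)^j2^{-\binom{j+1}2}}{Q_\infty Q_j}\,2^{-jr}
    p_hp_\ell\,(2^{-h}+2^{-\ell})^r
    =\sum_{j,h,\ell\ge0}w_{jh\ell}\,x_{jh\ell}^r.
\]
The binomial theorem and the beta integral give
\[
    \int_0^1\theta(1-\theta+\theta x)^n\dd\theta
    =\sum_{0\le r\le n}\binom nr\frac{(r+1)!\,(n-r)!}{(n+2)!}\,x^r
    =\sum_{0\le r\le n}\frac{(r+1)x^r}{(n+1)(n+2)}.
\]
Hence the inner sum in Lemma~\ref{lm-solve} equals
$(n+1)(n+2)\int y^n\dd\nu(y)$, and
\begin{equation}\label{Vmix}
    \tilde V(z)=z^2\int\sum_{n\ge0}Q_n\frac{(-yz)^n}{n!}\dd\nu(y)
    =z^2\int\E(e^{-Ayz})\dd\nu(y).
\end{equation}
By \eqref{f2}, this is \eqref{key}.

\paragraph{The square of the mean.}
For sequences $\alpha,\beta$ of polynomial growth, with termwise
product $\alpha\beta$, put
\[
    R[\alpha,\beta]:=\widetilde{\alpha\beta}
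    -\tilde\alpha\tilde\beta-z\tilde\alpha'\tilde\beta'.
\]
By \eqref{V}, the Poisson generating function of $\V(X_n)$ is exactly
$\tilde V-R[\mu,\mu]$.

The form $R$ is symmetric and bilinear. It vanishes when
$\alpha_n=1$. It also vanishes when $\alpha_n=n$, for then
$\tilde\alpha=z$ and
$\widetilde{\alpha\beta}=z(\tilde\beta+\tilde\beta')$. Thus only the
terms $(1-a)^n$ and $(1-b)^n$ contribute to $R[d(a),d(b)]$, and
\begin{align*}
    R[d(a),d(b)]&=e^{-(a+b)z}\bigl(e^{abz}-1-abz\bigr)\\
    &=a^2b^2z^2\int_0^1\theta\,e^{-(a+b-(1-\theta)ab)z}\dd\theta
\end{align*}
by Taylor's formula. In view of \eqref{mean},
\begin{equation}\label{Rmix}
    R[\mu,\mu]=z^2\int_0^1\theta\,\E(e^{-U_\theta z})\dd\theta.
\end{equation}
Subtracting \eqref{Rmix} from \eqref{Vmix} and applying
\eqref{kernel} proves \eqref{exact}. \qed

\subsection{Variance of the path-length: asymptotics}

We now prove Theorem~\ref{thm-main}.

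\paragraph{Replacing the kernel by an exponential.}
Let $D_n(u):=K_n(u)-n^2e^{-nu}$. Uniformly for $n\ge3$ and
$0\le u\le3/2$,
\begin{equation}\label{Dn}
    D_n(u)=O(ne^{-nu/4}).
\end{equation}
Indeed, in this range $1-u$ and $e^{-u}$ are at most $e^{-u/3}$ in
absolute value, and they differ by at most $u^2/2$. Their $(n-2)$th
powers therefore differ by $O(nu^2e^{-nu/3})$. Also
$n(n-1)e^{-(n-2)u}=n^2e^{-nu}(1+O(u+1/n))$. Together these give
$D_n(u)=O\bigl(n(1+nu+n^2u^2)e^{-nu/3}\bigr)$, which implies
\eqref{Dn}.

Only two terms of \eqref{Lambda} involve values of $F$ beyond $3/2$.
In the first integral it is the term with $A=1$ and $j=h=\ell=0$. In
the second it is the term with $A=A'=1$. Since
$p_0=w_{000}=Q_\infty$, both equal
\[
    Q_\infty^2\int_0^1\theta F(1+\theta)\dd\theta,
\]
so they cancel. We may therefore apply \eqref{Dn} to all remaining
terms of $\Lambda[D_n]$.

Moreover $U_\theta\ge\max(A,A')\ge(A+A')/2$. By \eqref{f2} and
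Lemma~\ref{lm-f2}, for $\xi>0$,
\begin{equation}\label{U}
    \E(e^{-\xi U_\theta})\le\tilde f_1''(\xi/2)^2=O(\xi^{-2}).
\end{equation}
Using \eqref{U}, Lemma~\ref{lm-f2} and \eqref{finite}, we find
\[
    \Lambda[D_n]
    =O\left(n\int\tilde f_1''(ny/4)\dd\nu^*(y)+\frac1n\right)
    =O\left(\int\frac{\dd\nu^*(y)}y+\frac1n\right)=O(1).
\]

\paragraph{The periodic main term.}
We may thus replace $K_n(u)$ by $n^2e^{-nu}$ in \eqref{exact}, at a
cost of $O(1)$. The second integral in \eqref{Lambda} is then $O(1)$
by \eqref{U}. For the first we use Lemma~\ref{lm-f2} and
\eqref{finite} again:
\[
    \V(X_n)=n^2\int\tilde f_1''(ny)\dd\nu(y)+O(1)
    =nP(\log_2n)+O(1),
\]
where
\[
    P(t):=\int\Phi_1(t+\log_2y)\,\frac{\dd\nu(y)}y
\]
is continuous and $1$-periodic.

\paragraph{The Fourier coefficients.}
Unfold the sum defining $\Phi_1$ and substitute $\xi=2^ty$. This
gives
\[
    \int_0^1\Phi_1(t+\log_2y)e^{-2k\pi it}\dd t
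    =\frac1{\log2}\int_0^\infty e^{-\xi}(\xi/y)^{-\chi_k}\dd\xi
    =\frac{\Gamma(1-\chi_k)}{\log2}\,y^{\chi_k}.
\]
So the $k$th Fourier coefficient of $P$ is
\begin{equation}\label{Pk}
    P_k=\frac{\Gamma(1-\chi_k)}{\log2}\int y^{\chi_k-1}\dd\nu(y).
\end{equation}
The integral is bounded uniformly in $k$ by \eqref{finite}, and
$|\Gamma(1+i\tau)|^2=\pi\tau/\sinh(\pi\tau)$ for real $\tau\ne0$.
Hence $\sum_k|P_k|<\infty$, and $P$ equals the sum of its Fourier
series.

It remains to express \eqref{Pk} through $G_2$. We have
\[
    \frac1{(s+1)(s+x)^2}
    =\int_0^1\frac{2\theta\dd\theta}{(s+1-\theta+\theta x)^3},
\]
because $\theta^2(s+1)^{-1}(s+1-\theta+\theta x)^{-2}$ is a primitive
of the integrand. Multiply by $s^{\omega-1}$ and integrate over
$s>0$, using the beta integral
$\int_0^\infty2s^{\omega-1}(s+y)^{-3}\dd s
=\Gamma(\omega)\Gamma(3-\omega)y^{\omega-3}$. The result is
\[
    \varphi(\omega;x)=\Gamma(\omega)\Gamma(3-\omega)
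    \int_0^1\theta(1-\theta+\theta x)^{\omega-3}\dd\theta.
\]
Take $\omega=2+\chi_k$, so that $2^{j(\omega-2)}=1$. By \eqref{nu}
and \eqref{finite}, the series for $G_2(2+\chi_k)$ converges
absolutely, and
\[
    G_2(2+\chi_k)=\Gamma(2+\chi_k)\Gamma(1-\chi_k)
    \int y^{\chi_k-1}\dd\nu(y)
    =(\log2)\,\Gamma(2+\chi_k)\,P_k.
\]
Thus $P=C_{\mathit{kps}}+\varpi_{\mathit{kps}}$, and
Theorem~\ref{thm-main} is proved. \qed

\section{Conclusions}\label{sec-end}

The periodic function in the variance is a mixture of translates of
$\Phi_1$, the periodic function in the second derivative of the
Poissonized mean. The triple series in Theorem~\ref{thm-main} lists
the weights of this mixture: $h$ and $\ell$ come from the two factors
of $\tilde f_1''(z)^2$, and $j$ comes from Euler's expansion of
$1/Q_r$.

\paragraph{Small cases.}
The moments computed above give $\Lambda[1]=0$, $\Lambda[u]=-1/24$
and $\Lambda[u^2]=-11/256$. Formula \eqref{exact} then yields
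$\V(X_2)=0$, $\V(X_3)=1/4$ and $\V(X_4)=31/64$. These agree with the
values obtained directly from \eqref{rec}; see also \cite{Fi}.

\paragraph{Scope.}
The argument uses the fact that the recurrence in
Lemma~\ref{lm-solve} has order one. For bucket DSTs with capacity
$b\ge2$ it has order $b$. We do not reprove the results of \cite{HFZ}
on those trees or on other shape parameters, for which the transform
method has a wider reach.

\end{document}
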